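\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\de}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Nonabelian higher derived brackets by conjugation}
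\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a differential graded Lie subalgebra of $M$, and $A$ a graded Lie subalgebra complementary to it. A theorem of Bandiera says that certain brackets, with Bernoulli numbers as coefficients, make $A[-1]$ an $L_\infty$ model of the homotopy fiber of $L\to M$. We give a short direct proof. The brackets are characterized through conjugation by the exponential of the tautological function on $A$. The same conjugation, performed with a parameter, gives a weak equivalence to the homotopy fiber in closed form. Neither homotopy transfer nor enveloping algebras are used. The last section treats arbitrary complements and homotopy fiber products.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,D,[\cdot,\cdot])$ be a differential graded Lie algebra (dgla) and $i:L\to M$ the inclusion of a sub dgla. Since $i$ is injective, we may view its homotopy fiber as a sub dgla of the $M$-valued polynomial forms on the line:
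\[ K_i=\{\alpha\in M[t,dt]\ \mid\ \ev_0\alpha=0,\ \ev_1\alpha\in L\},\qquad p_L=\ev_1:K_i\to L. \]
Suppose that $M=L\oplus A$ as a graded space, where $A$ is a graded Lie subalgebra, and write $P$ and $P^\bot$ for the projections onto $A$ and $L$. Bandiera \cite{Ban} associates to $D$ the \emph{higher derived brackets} $\Phi(D)_n:A^{\odot n}\to A$, $n\geq1$,
\begin{multline}\label{eq:PhiD}
\Phi(D)_n(a_1\odot\cdots\odot a_n)=\sum_{\sigma\in S_n}\varepsilon(\sigma)\sum_{k=1}^{n}\frac{B_{n-k}}{k!(n-k)!}\\
\times[\cdots[P([\cdots[Da_{\sigma(1)},a_{\sigma(2)}]\cdots,a_{\sigma(k)}]),a_{\sigma(k+1)}]\cdots,a_{\sigma(n)}],
\end{multline}
together with the degree one maps $\lambda_n:A^{\odot n}\to L$, $n\geq1$,
\begin{equation}\label{eq:lambda}
\lambda_n(a_1\odot\cdots\odot a_n)=\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)P^\bot[\cdots[Da_{\sigma(1)},a_{\sigma(2)}]\cdots,a_{\sigma(n)}].
\end{equation}
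Our purpose is to give a simpler proof of his main theorem \cite[Theorem 1.1]{Ban}, in the following form.

\begin{theorem}\label{th:fiber}
After d\'ecalage, the brackets \eqref{eq:PhiD} are an $L_\infty$ structure on $A[-1]$ and the maps \eqref{eq:lambda} are an $L_\infty$ morphism $\lambda:A[-1]\to L$. There is a weak equivalence $F$ of $L_\infty$ algebras making the diagram
\[\xymatrix{A[-1]\ar[r]^-{\lambda}\ar[d]_F&L\ar[r]^i\ar@{=}[d]&M\ar@{=}[d]\\ K_i\ar[r]^{p_L}&L\ar[r]^i&M}\]
commute. Thus $A[-1]$ is a weak model for $K_i$, and the upper row is a homotopy fiber sequence.
\end{theorem}

Formula \eqref{eq:PhiD} makes sense for every $D$ in the graded Lie algebra $\Der(M/L)$ of derivations of $M$ preserving $L$. An element $m\in M$ has brackets too, namely $\Phi(m)_0(1)=Pm$ and
\begin{multline}\label{eq:Phim}
\Phi(m)_n(a_1\odot\cdots\odot a_n)=\sum_{\sigma\in S_n}\varepsilon(\sigma)\sum_{k=0}^{n}\frac{B_{n-k}}{k!(n-k)!}\\
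\times[\cdots[P([\cdots[m,a_{\sigma(1)}]\cdots,a_{\sigma(k)}]),a_{\sigma(k+1)}]\cdots,a_{\sigma(n)}].
\end{multline}
Let $\Phi(D)$ and $\Phi(m)$ be the coderivations of the symmetric coalgebra $SA$ with these Taylor coefficients. On the way we also prove the second main result of \cite{Ban}, Theorem 1.2 there.

\begin{theorem}\label{th:Lie}
Suppose that a graded Lie algebra $M$ is, as a graded space, the direct sum of graded Lie subalgebras $L$ and $A$. For all $m,m'\in M$ and $D,D'\in\Der(M/L)$,
\begin{gather*}
[\Phi(m),\Phi(m')]=\Phi([m,m']),\\
[\Phi(D),\Phi(D')]=\Phi([D,D']),\qquad[\Phi(D),\Phi(m)]=\Phi(Dm).
\end{gather*}
\end{theorem}

For abelian $A$ the brackets, these identities and the relation with the homotopy fiber are due to Voronov \cite{Vor1,Vor2}. The proof in \cite{Ban} starts from the $L_\infty$ mapping cocylinder of Fiorenza, Manetti and Iacono \cite{FMcone,Iac}, itself computed by homotopy transfer. It evaluates a second transfer by induction, and then appeals to the classification of $L_\infty$ extensions and to the twisting of $L_\infty$ morphisms. Bordemann \cite{Bor} later obtained the brackets, for any inclusion of graded Lie algebras, from Verma modules over the enveloping algebra. For nonabelian $A$, the comparisons with $K_i$ that we know of go through homotopy transfer; see \cite[Section 7]{BM} and the recent \cite[Section 6.2]{BMNS}.

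Our proof takes place in the graded Lie algebra $\sG(M)=\Coder(SA)\ltimes\Hom(SA,M)$ of formal vector fields and $M$-valued formal functions on $A$. Let $x$ be the inclusion $A\to M$, seen as such a function. A short calculation shows that
\[ e^{[\cdot,x]}(Q+m)\in\sG(L)\quad\Longleftrightarrow\quad Q=\Phi(m). \]
Hence the graph of $\Phi$ is a Lie subalgebra, which is Theorem \ref{th:Lie}. Applying $e^{[\cdot,tx]}$ to the square zero element $\Phi(D)+d_t+D$ gives another square zero element, and this is the morphism $F$ of Theorem \ref{th:fiber}. From the theory of $L_\infty$ algebras we need only the definitions and the universal property of the symmetric coalgebra. About Bernoulli numbers we need only their generating function.

The ingredients have precedents. The displayed equivalence is an algebraic form of the classical formula for an infinitesimal action on a homogeneous space, cf.\ Remark \ref{rem:geometry}; Merkulov \cite{Mer} explained the Bernoulli numbers of \cite{FMcone} by formal homogeneous spaces. The calculus of power series in $\ad x$ is that of Petracci \cite{Pet}, who proves the first identity of Theorem \ref{th:Lie} for $L=0$ through a functional equation. The Maurer--Cartan elements of a homotopy fiber are described by the gauge action in \cite{Man,FMcone}, and those of Voronov's algebras by Lazarev, Sheng and Tang \cite[Section 3]{LST}, whose condition $P(x*h)=0$ is the closest antecedent of ours. Turning a gauge transformation into a homotopy by inserting $t$ is standard \cite[Section 7]{FMcone}, \cite{Sho}, and gauge transformations in a convolution algebra are used to produce maps into homotopy fibers in \cite{FMar}. What we add is the observation that, if the unknown coderivation is conjugated along with everything else, one conjugation gives the brackets, their identities and the weak equivalence.

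Section \ref{sec:review} recalls the definitions and Section \ref{sec:G} introduces $\sG(M)$. The two theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:examples}, which is not needed for them, the same method recovers the extensions found in \cite{Ban} to arbitrary complements and to homotopy fiber products.

\subsection{Notations and conventions}
Our conventions agree with \cite{Ban}. The ground field $\K$ has characteristic zero, gradings are over $\Z$, differentials have degree $+1$, and $s^{-1}V=V[1]$. We write $\varepsilon(\sigma)$ for the Koszul sign of a permutation, and put
\[ E(z)=\frac{e^z-1}{z}=\sum_{n\geq1}\frac{z^{n-1}}{n!},\qquad\text{so that}\qquad E(z)^{-1}=\sum_{n\geq0}\frac{B_n}{n!}z^n \]
by the definition of the Bernoulli numbers. The dgla $M[t,dt]=\K[t,dt]\otimes M$ has differential $\de=d_t+D$, where $d_t$ is the de Rham differential, and $\ev_c:M[t,dt]\to M$ is the dgla morphism $t\mapsto c$, $dt\mapsto0$.

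\section{Review of $L_\infty[1]$ algebras}\label{sec:review}

Let $SV=\bigoplus_{n\geq0}V^{\odot n}$ be the symmetric coalgebra on a graded space $V$, with the unshuffle coproduct $\Delta c=\sum c'\otimes c''$ and the projection $p:SV\to V$. The restriction $f_n$ to $V^{\odot n}$ of a linear map $f$ on $SV$ is its Taylor coefficient of \emph{arity} $n$. We use the universal property of $SV$ in the following standard form \cite{ManBook}.
\begin{enumerate}
\item Corestriction $Q\mapsto pQ$ is a bijection $\Coder(SV)\to\Hom(SV,V)$. Every coderivation maps $V^{\odot n}$ into $\bigoplus_{k=1}^{n+1}V^{\odot k}$.
\item Corestriction $F\mapsto f=pF$ is a bijection from coalgebra morphisms $F:SV\to SW$ with $F(1)=1$ to degree zero maps $f:SV\to W$ with $f(1)=0$. The component of $F(c)$ in $W^{\odot2}$ is $\frac12\sum f(c')\odot f(c'')$. For coderivations $Q$ of $SV$ and $R$ of $SW$, one has $FQ=RF$ if and only if $fQ=pRF$.
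\end{enumerate}

\begin{definition}
An $L_\infty[1]$ structure on $V$ is a degree one coderivation $Q$ of $SV$ with $Q(1)=0$ and $[Q,Q]=0$. A morphism $(V,Q)\to(W,R)$ is an $F$ as in (2) with $FQ=RF$. Its linear part $f_1:(V,(pQ)_1)\to(W,(pR)_1)$ is then a chain map, and $F$ is a weak equivalence if $f_1$ is a quasi-isomorphism.
\end{definition}

D\'ecalage identifies $L_\infty$ structures on $V[-1]$ with $L_\infty[1]$ structures on $V$, and likewise for morphisms. It turns a dgla $(N,d,[\cdot,\cdot])$ into $\Sigma^{-1}N=(s^{-1}N,R)$, where $r=pR$ has only the two Taylor coefficients
\begin{equation}\label{eq:decalage}
r_1(s^{-1}b)=-s^{-1}db,\qquad r_2(s^{-1}b\odot s^{-1}b')=(-1)^{|b|}s^{-1}[b,b'].
\end{equation}

\section{Coderivations and Lie algebra valued functions}\label{sec:G}

Fix a graded space $V$. For a graded Lie algebra $N$, we call the elements of $\Hom(SV,N)$ \emph{functions}. They form a graded Lie algebra under the convolution bracket
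\[ [f,g](c)=\sum(-1)^{|g||c'|}[f(c'),g(c'')]. \]
Coderivations act on functions from the right, by composition. They act by derivations, since $\Delta Q=(Q\otimes\id+\id\otimes Q)\Delta$ gives $[f,g]Q=[f,gQ]+(-1)^{|g||Q|}[fQ,g]$.

\begin{definition}
We denote by $\sG(N)$ the semidirect product
\[ \sG(N)=\Coder(SV)\ltimes\Hom(SV,N),\qquad [f,Q]=fQ. \]
\end{definition}

A graded Lie subalgebra $N'\subset N$ gives a graded Lie subalgebra $\sG(N')\subset\sG(N)$. We identify $b\in N$ with the constant function, which sends $1$ to $b$ and vanishes in positive arity. Then $[b,f](c)=[b,f(c)]$. By (1), \emph{constants commute with coderivations}.

\begin{lemma}\label{lem:exp}
Let $y$ be a function of degree zero with $y(1)=0$, and let $Y=[\cdot,y]$. Every formal power series in $Y$ is a well defined operator on $\sG(N)$. The operator $e^Y$ preserves the bracket, and
\begin{equation}\label{eq:exp}
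e^Y\xi=\xi+E(Y)[\xi,y],\qquad\text{in particular}\qquad e^YQ=Q-E(Y)(yQ),
\end{equation}
for $\xi\in\sG(N)$ and $Q\in\Coder(SV)$.
\end{lemma}

\begin{proof}
The image of $Y$ consists of functions, and if a function $f$ vanishes in arities $<n$, then $Yf$ vanishes in arities $\leq n$. So the series are finite sums in each arity, and \eqref{eq:exp} is the identity $e^z=1+E(z)z$. By the Jacobi identity $Y$ is a derivation of degree zero, whence
\[ \frac{Y^n}{n!}[\xi,\eta]=\sum_{j+k=n}\Big[\frac{Y^j\xi}{j!},\frac{Y^k\eta}{k!}\Big]. \]
Only finitely many pairs $(j,k)$ contribute in a given arity, because a coderivation raises arity by at most one. Summing over $n$ gives $e^Y[\xi,\eta]=[e^Y\xi,e^Y\eta]$.
\end{proof}

For a dgla $(N,d)$, let $N_\delta=\K\delta\ltimes N$ be the graded Lie algebra obtained by adjoining an element $\delta$ of degree one with $[\delta,\delta]=0$ and $[\delta,b]=db$. If a coderivation $Q$ and an $N$-valued function $\omega$ have degree one, then in $\sG(N_\delta)$
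\begin{equation}\label{eq:square}
\tfrac12[Q+\delta+\omega,Q+\delta+\omega]=\tfrac12[Q,Q]+\big(\omega Q+d\omega+\tfrac12[\omega,\omega]\big).
\end{equation}
The next lemma is the usual description of morphisms by twisting functions \cite[Appendix B]{Qui}.

\begin{lemma}\label{lem:MC}
Let $Q$ be an $L_\infty[1]$ structure on $V$, and $\omega$ an $N$-valued function of degree one with $\omega(1)=0$. If $Q+\delta+\omega$ has zero bracket with itself, then $s^{-1}\omega$ is the corestriction of an $L_\infty[1]$ morphism $(V,Q)\to\Sigma^{-1}N$.
\end{lemma}

\begin{proof}
Let $F$ be the coalgebra morphism with $pF=s^{-1}\omega$. By (2) and \eqref{eq:decalage},
\[ pRF(c)=-s^{-1}d\omega(c)+\tfrac12\sum(-1)^{|c'|+1}s^{-1}[\omega(c'),\omega(c'')]=-s^{-1}\big(d\omega+\tfrac12[\omega,\omega]\big)(c). \]
By \eqref{eq:square} this equals $s^{-1}\omega Q(c)$, so $RF=FQ$.
\end{proof}

\section{Higher derived brackets and the homotopy fiber}\label{sec:proofs}

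Let $M=L\oplus A$ be as in Theorem \ref{th:Lie}, and take $V=A$. Let $x$ be the function $SA\xrightarrow{p}A\subset M$, and put $X=[\cdot,x]$. Then $xQ$ is the corestriction of a coderivation $Q$. Since $A$ is a subalgebra, $X$ preserves the $A$-valued functions, and so do $E(X)$ and $E(X)^{-1}$. Linear maps such as $P$, $P^\bot$ and $D$ act on functions by composition.

By the definition of the convolution bracket,
\[ (Xf)(a_1\odot\cdots\odot a_n)=\sum_{j=1}^n\pm[f(a_1\odot\cdots\widehat{a_j}\cdots\odot a_n),a_j], \]
with the Koszul sign for moving $a_j$ to the last place. Hence $X^{n-k}PX^km$ is concentrated in arity $n$, where its value is
\[ \sum_{\sigma\in S_n}\varepsilon(\sigma)[\cdots[P([\cdots[m,a_{\sigma(1)}]\cdots,a_{\sigma(k)}]),a_{\sigma(k+1)}]\cdots,a_{\sigma(n)}], \]
and similarly with $Dx$ in place of $Xm$. The definitions \eqref{eq:Phim}, \eqref{eq:PhiD} and \eqref{eq:lambda} therefore read
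\begin{equation}\label{eq:closed}
\begin{gathered}
x\Phi(m)=E(X)^{-1}Pe^Xm,\qquad x\Phi(D)=E(X)^{-1}PE(X)Dx,\\
\lambda=P^\bot E(X)Dx=E(X)\big(Dx-x\Phi(D)\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:key}
For $m\in M$ and $Q\in\Coder(SA)$, the element $e^X(Q+m)$ belongs to $\sG(L)$ if and only if $Q=\Phi(m)$.
\end{proposition}

\begin{proof}
By \eqref{eq:exp},
\begin{equation}\label{eq:key}
e^X(Q+m)=Q+e^Xm-E(X)(xQ).
\end{equation}
The last term is $A$-valued. So the sum lies in $\sG(L)$ exactly when $E(X)(xQ)=Pe^Xm$, which by \eqref{eq:closed} means $Q=\Phi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lie}]
The map $e^X$ preserves brackets, and sends $\Phi(m)+m$ and $\Phi(m')+m'$ into the subalgebra $\sG(L)$. So it also sends their bracket into $\sG(L)$. As constants commute with coderivations, this bracket is $[\Phi(m),\Phi(m')]+[m,m']$, and Proposition \ref{prop:key} gives $[\Phi(m),\Phi(m')]=\Phi([m,m'])$.

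Now apply this identity to the graded Lie algebra $\Der(M/L)\ltimes M$, in which $[D,m]=Dm$, with its complementary subalgebras $\Der(M/L)\ltimes L$ and $A$. The element $D$ has no component in $A$, so its brackets \eqref{eq:Phim} have no term $k=0$ and coincide with \eqref{eq:PhiD}. This gives the other two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fiber}]
Put $Q=\Phi(D)$ and $q=xQ$, so that $q(1)=0$ and $q_1=PD$. By Theorem \ref{th:Lie}, $[Q,Q]=\Phi([D,D])=0$. Thus $Q$ is an $L_\infty[1]$ structure on $A$.

In $\sG(M[t,dt]_\delta)$ we have $[Q+\delta,tx]=dt\,x+t(Dx-q)$, and $[\cdot,tx]$ acts on $M[t,dt]$-valued functions as $tX$. By \eqref{eq:exp},
\begin{equation}\label{eq:omega}
e^{[\cdot,tx]}(Q+\delta)=Q+\delta+\omega,\qquad\text{where}\quad\omega=E(tX)\big(dt\,x+t(Dx-q)\big).
\end{equation}
From this formula and \eqref{eq:closed} we read off
\[ \omega(1)=0,\qquad\omega_1(a)=dt\,a+tP^\bot Da,\qquad\ev_0\omega=0,\qquad\ev_1\omega=\lambda. \]
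In particular $\omega$ takes values in $K_i$. Since $Q+\delta$ has zero bracket with itself, so has $Q+\delta+\omega$, by Lemma \ref{lem:exp}. By Lemma \ref{lem:MC}, $s^{-1}\omega$ defines an $L_\infty[1]$ morphism $F:(A,Q)\to\Sigma^{-1}K_i$. Its composite with $p_L=\ev_1$ has corestriction $s^{-1}\lambda$. Hence $\lambda$ is an $L_\infty$ morphism and the diagram commutes.

It remains to see that the chain map $s^{-1}\omega_1$ is a quasi-isomorphism. Let
\[ U=\{u\in M[t]\ \mid\ u(0)=0,\ u(1)\in L\},\qquad\text{so that}\qquad K_i=U\oplus dt\,M[t]. \]
Evaluation at $1$ shows that $tM[t]=tA\oplus U$, and $d_t$ maps $tM[t]$ isomorphically onto $dt\,M[t]$. For $a\in A$ and $u\in U$, the component of $\omega_1(a)+\de u\in K_i$ in $dt\,M[t]$ is $d_t(ta+u)$. It follows that $\omega_1$ and $\de|_U$ are injective and that
\begin{equation}\label{eq:split}
K_i=\omega_1(A)\oplus U\oplus\de U.
\end{equation}
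The subcomplex $U\oplus\de U$ is acyclic, so $F$ is a weak equivalence.
\end{proof}

\begin{remark}
Since $[x,x]=0$ and $Dx-q=E(X)^{-1}\lambda$, the weak equivalence \eqref{eq:omega} can be written as
\[ \omega=dt\,x+\frac{e^{tX}-1}{e^X-1}\,P^\bot\,\frac{e^X-1}{X}\,Dx. \]
\end{remark}

\begin{remark}\label{rem:geometry}
Suppose that $L\subset M$ are the Lie algebras of a closed subgroup $H$ and of a Lie group $G$. In the chart $a\mapsto e^aH$ of $G/H$, the vector field $q$ generated by $m\in M$ is determined by
\[ e^{-\ad a}m-\frac{1-e^{-\ad a}}{\ad a}\,q(a)\in L, \]
by the formula for the differential of the exponential map. This is the geometric meaning of Proposition \ref{prop:key}.
\end{remark}

\section{Examples and applications}\label{sec:examples}

\begin{example}
For any dgla $M$ take $L=M^{\geq0}$ and $A=M^{<0}$. The functions $X^nDx$ are $A$-valued for $n\geq1$, so \eqref{eq:closed} gives $\lambda=P^\bot Dx$ and
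\[ x\Phi(D)=Dx-E(X)^{-1}P^\bot Dx. \]
These are Getzler's brackets \cite{Get}, in the form given in \cite[Section 6]{Ban}.
\end{example}

It is sketched in \cite[Remark 5.9]{Ban}, without closed formulas, that $A$ need not be a subalgebra; see also \cite{Bor,BMNS}. In our argument only the operator to be inverted changes.

\begin{proposition}
Let $A$ be any graded complement of the graded Lie subalgebra $L\subset M$. The operator $T=PE(X)$ on $\Hom(SA,A)$ is invertible, and Theorems \ref{th:fiber} and \ref{th:Lie} hold with the definitions
\[ x\Phi(m)=T^{-1}Pe^Xm,\quad x\Phi(D)=T^{-1}PE(X)Dx,\quad\lambda=E(X)\big(Dx-x\Phi(D)\big). \]
\end{proposition}

\begin{proof}
The operator $\id-T$ strictly raises the lowest arity in which a function is nonzero, so $\sum_{n\geq0}(\id-T)^n$ is an inverse of $T$. The element \eqref{eq:key} lies in $\sG(L)$ exactly when $T(xQ)=Pe^Xm$. Hence Proposition \ref{prop:key} holds, and Theorem \ref{th:Lie} follows from it as before, using $e^XD=D+E(X)Dx$ in the semidirect product. The proof of Theorem \ref{th:fiber} needs in addition only that $q(1)=0$, $q_1=PD$ and $P\lambda=0$, all of which are immediate from the definitions.
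\end{proof}

Finally we recover \cite[Theorem 5.6]{Ban}. In the situation of Theorem \ref{th:fiber}, let $N\subset M$ be a second sub dgla, and consider the homotopy fiber product
\[ N\times^h_ML=\{\alpha\in M[t,dt]\ \mid\ \ev_0\alpha\in N,\ \ev_1\alpha\in L\}. \]
Now take $V=s^{-1}N\times A$. Let $\nu$ and $x$ be the functions concentrated in arity one with $\nu(s^{-1}b,a)=b$ and $x(s^{-1}b,a)=a$, and let $X=[\cdot,x]$. A coderivation $R$ of $SV$ is determined by $\nu R$ and $xR$, and we define one by
\begin{equation}\label{eq:R}
\nu R=-D\nu-\tfrac12[\nu,\nu],\qquad xR=E(X)^{-1}P\big(e^X\nu+E(X)Dx\big).
\end{equation}
The first equation gives the brackets of $\Sigma^{-1}N$. The second says that $xR$ takes the value $\Phi(D)_n(a_1\odot\cdots\odot a_n)$ on $a_1\odot\cdots\odot a_n$, the value $\Phi(b)_n(a_1\odot\cdots\odot a_n)$ on $s^{-1}b\odot a_1\odot\cdots\odot a_n$, and zero on monomials with two or more factors in $s^{-1}N$.

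\begin{theorem}
The coderivation $R$ is an $L_\infty[1]$ structure on $V$, and there is a weak equivalence $(V,R)\to\Sigma^{-1}(N\times^h_ML)$.
\end{theorem}

\begin{proof}
Let $\xi=R+\delta+\nu\in\sG(M_\delta)$ and $C=[R,R]$. By \eqref{eq:square} and \eqref{eq:R} we have $[\xi,\xi]=C$. The Jacobi identity $[\xi,[\xi,\xi]]=0$ then says that $\nu C=0$. By \eqref{eq:exp} and \eqref{eq:R},
\[ e^X\xi=R+\delta+P^\bot\big(e^X\nu+E(X)Dx\big)\in\sG(L_\delta). \]
Hence $[e^X\xi,e^X\xi]=e^XC=C-E(X)(xC)$ lies in $\sG(L_\delta)$. As $E(X)(xC)$ is $A$-valued, $xC=0$. Thus $C=0$ and $[\xi,\xi]=0$; clearly $R(1)=0$.

In $\sG(M[t,dt]_\delta)$ we have $e^{[\cdot,tx]}\xi=R+\delta+\omega$, where
\[ \omega=e^{tX}\nu+E(tX)\big(dt\,x+t(Dx-xR)\big). \]
Here $\omega(1)=0$, $\ev_0\omega=\nu$ is $N$-valued, and $\ev_1\omega=e^X\xi-R-\delta$ is $L$-valued. By Lemmas \ref{lem:exp} and \ref{lem:MC}, $s^{-1}\omega$ defines an $L_\infty[1]$ morphism to $\Sigma^{-1}(N\times^h_ML)$. Its linear part is given by
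\[ \omega_1(s^{-1}b,a)=b-tPb+dt\,a+tP^\bot Da. \]
The map $b\mapsto b-tPb$ is a linear section of $\ev_0:N\times^h_ML\to N$, whose kernel is $K_i$. By \eqref{eq:split}, $\omega_1$ is injective and its image is complementary to the acyclic subcomplex $U\oplus\de U$.
\end{proof}

\end{document}
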